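# Stability and Point-Vortex Dynamics of Intersecting Quantum Vortices in Four Dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** In a four-dimensional (4D) superfluid, quantum vortices are surfaces, and two vortex planes can cross at a single point. Simulations have shown that such a pair either precesses intact or reconnects, depending on its orientation. We derive this behaviour from the nonlinear Gross–Pitaevskii equation and extend the aligned case to any number $N$ of planes. In the limit of a large spherical condensate, we prove that the family of aligned planes is stable for all time, with no symmetry assumed of the perturbation. We then prove that $N$ aligned planes, prepared with the symmetry of the usual product state, move as $N$ classical point vortices on a sphere. For $N=2$ this establishes the previously estimated precession frequency. For non-aligned pairs we obtain the prefactor of the square-root reconnection law at all tilt angles, an exact time-reversal symmetry, and an all-time bound on the loss of vortex area.

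## I. Introduction

Reconnections allow the vortices of a quantum fluid to change their topology and to pass energy into sound. In three dimensions (3D), the distance between two lines reconnecting at $t=0$ behaves as

$$\delta(t)\approx\mathcal A^{\pm}(\kappa|t|)^{1/2},\tag{1}$$

where $\kappa$ is the quantum of circulation and $\pm$ is the sign of $t$ [1–3]. The typical inequality $\mathcal A^+>\mathcal A^-$ is a signature of irreversibility [2].

In 4D the simplest vortices are planes [4–6]. Middleton-Spencer, McCanna, Proment and Price [7] simulated two intersecting planes and identified three regimes. *Aligning* planes precess without reconnecting, *planar-aligning* planes reconnect and emit sound, and *anti-aligning* planes reconnect with little loss of energy. The analytical support for this picture consists of a linearised short-time expansion [6] and an energy estimate of the precession frequency, which assumes rigid rotation [7]. Later work has addressed 4D turbulence and Kelvin waves [8].

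Vortex motion has been derived rigorously from the Gross–Pitaevskii equation (GPE) for points in planar domains [9] and on the sphere [10], for nearly parallel filaments [11], and recently for smooth closed filaments in 3D [12]. These results do not cover intersecting planes, whose vortex set is singular. Moreover, the curvature-driven law for vortex surfaces [13] predicts no motion of a plane at all. The precession is slower than that law by a logarithm of the system size.

In this paper, we prove an equation of motion on this slower time scale for any number of aligned planes. We also show that their stability follows from a sharp inequality between area and angular momentum. For reconnecting pairs we give exact results at arbitrary tilt angles. To our knowledge, these are the first rigorous results on the long-time dynamics of intersecting vortex surfaces in the GPE.

Section II introduces the model and the published estimates that we use. Section III presents the results for each class of orientations, and Section IV discusses them. The longer proofs are in Appendices A–D.

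## II. Background and Methods

### A. 4D Quantum Vortices

We consider a condensate in a ball whose radius is $R$ healing lengths. Relative to the units of Ref. [7], we rescale lengths by $R$ and times by $R^2$. With $\varepsilon=1/R$, the GPE is

$$i\partial_t\psi=-\tfrac12\nabla^2\psi+\varepsilon^{-2}(V+|\psi|^2-1)\psi .\tag{2}$$

We write $\mathbf x=(x,y,z,w)$, $r=|\mathbf x|$, $B=\{r<1\}$ and $\Lambda=\ln(1/\varepsilon)$. The letters $c,C$ denote positive constants independent of $\varepsilon$.

The wall $V\ge0$ is smooth and radial. It vanishes for $r\le1$ and satisfies $V\ge1+cr^2$ for $r\ge1+\varepsilon$. For each $\varepsilon$, its derivatives of order two and higher are bounded. Equation (2) is then globally well posed [14], and we use smooth, rapidly decaying solutions. They conserve angular momentum and the energy

$$E=\int \tfrac12|\nabla\psi|^2+\varepsilon^{-2}\big[(V-1)|\psi|^2+\tfrac12|\psi|^4\big].$$

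Let $\eta$ be the positive radial minimiser of $E$. By the comparison principle, $\eta\le1$, and $1-\eta\le Ce^{-c/\sqrt\varepsilon}$ for $r\le r_+:=1-\sqrt\varepsilon$. Writing $\psi=\eta u$ gives [15]

$$G:=E(\psi)-E(\eta)=\int\tfrac12\eta^2|\nabla u|^2+\frac{\eta^4(1-|u|^2)^2}{2\varepsilon^2}.\tag{3}$$

An oriented plane through the origin is the zero set of a complex coordinate $\ell$ on its normal plane. For $N$ planes that meet pairwise only at the origin, the *product state* is

$$\psi=\eta\prod_{k=1}^N F(|\ell_k|/\varepsilon)\frac{\ell_k}{|\ell_k|},\tag{4}$$

where $F$ is the exact profile of a straight vortex. It has $G=\pi^2N\Lambda+O(1)$, since the cross terms are bounded by $C\int\eta^2/|\ell_k\ell_l|$. The pair studied in Ref. [7] is

$$\ell_1=c_1x+s_1z+i(c_2y+s_2w),\qquad \ell_2=s_1x+c_1z+i(s_2y+c_2w),\tag{5}$$

with $c_j=\cos(\theta_j/2)$, $s_j=\sin(\theta_j/2)$ and $|\theta_j|<\pi/2$. The aligning, planar-aligning and anti-aligning cases are $(\theta_1,\theta_2)=(\theta,\theta)$, $(\theta,0)$ and $(\theta,-\theta)$, with $\theta>0$.

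In the aligning case, both $\ell_k$ are complex-linear in $\zeta=(x+iy,\,z+iw)$. We therefore call any collection of complex lines in $\mathbb C^2$, with their complex orientation, *aligned*. Such planes are labelled by points of the unit sphere $S^2$ through the Hopf map

$$\mathbf n(\zeta)=r^{-2}\big(2\,\mathrm{Re}\,\bar\zeta_1\zeta_2,\ 2\,\mathrm{Im}\,\bar\zeta_1\zeta_2,\ |\zeta_1|^2-|\zeta_2|^2\big).$$

The plane with label $\mathbf a$ is $P_{\mathbf a}=\{\mathbf n=\mathbf a\}\cup\{0\}$, and its normal coordinate has $|\ell|=r|\mathbf n-\mathbf a|/2$. The aligning pair has labels $(-\sin\theta,0,\mp\cos\theta)$. An aligned product state has the symmetry

$$\psi(e^{i\alpha}\zeta)=e^{iN\alpha}\psi(\zeta),\tag{6}$$

which Eq. (2) preserves.

### B. Asymptotic Methods

Limits are taken as $\varepsilon\to0$ unless stated otherwise. We use the current $j(u)=\mathrm{Im}(\bar u\,\mathrm du)$ and the Jacobian $Ju=\frac12\mathrm dj(u)$.

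A *vortex surface* $T$ is an integer-multiplicity rectifiable current without boundary in $B$. Its area, counted with multiplicity, is $|T|$. The *vorticity converges to* $T$ if $\pi^{-1}\int Ju\wedge\varphi\to\int_T\varphi$ for all smooth 2-forms $\varphi$ compactly supported in $B$.

We need three known facts about

$$\mathrm{GL}_h(v)=\int_U\tfrac12|\nabla v|^2+\frac{(1-|v|^2)^2}{4h^2}$$

as $h\to0$, on a bounded Lipschitz domain $U$ of any dimension.

**(F1)** [16,17] Suppose $\mathrm{GL}_h=O(\ln\frac1h)$. Then a subsequence of $Jv/\pi$ converges in the norm dual to Lipschitz forms vanishing on $\partial U$. The limit $T$ is a codimension-two integer-multiplicity rectifiable current without boundary in $U$, and $\pi|T|\le\liminf \mathrm{GL}_h/\ln\frac1h$.

**(F2)** [16,18] For compactly supported Lipschitz forms $\varphi$,

$$\Big|\int Jv\wedge\varphi\Big|\le C\|\varphi\|_\infty\frac{\mathrm{GL}_h}{\ln(1/h)}+Ch^{c}\|\nabla\varphi\|_\infty(1+\mathrm{GL}_h).$$

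The constants are uniform over domains of bounded diameter.

**(F3)** [9,19] Let $U$ be a planar disc of radius $s$, and let the limit in (F1) be a point of multiplicity $m$ at its centre. Then $\liminf[\mathrm{GL}_h-\pi|m|\ln(s/h)]$ is at least $\gamma$ if $|m|=1$, and is $+\infty$ if $|m|\ge2$. The constant $\gamma$ is the core energy of the radial vortex [20].

We also need to control the wall region. A trial function cut off in a layer of width $\varepsilon$ gives $\varepsilon^2E(\eta)\le-\frac12|B|+C\varepsilon$. If $G\le C\Lambda$, completing the square in $E(\psi)$ then gives

$$\int_{r<1+\varepsilon}(1-|\psi|^2)^2+\int_{r>1+\varepsilon}r^2|\psi|^2\le C\varepsilon .$$

Since $|j(\psi)|\le|\psi|\,\eta|\nabla u|$, the Cauchy–Schwarz inequality yields

$$\big\||\psi|^2-1_B\big\|_{L^1}\to0,\qquad\int_{r>r_+}r^2|\psi|^2\le C\sqrt\varepsilon,\qquad\int_{r>r_+}r|j(\psi)|\to0 .\tag{7}$$

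These bounds are uniform in time.

## III. Results

### A. Aligning Vortices

We begin with stability. Let $\omega_0=\mathrm dx\wedge\mathrm dy+\mathrm dz\wedge\mathrm dw$.

**Theorem 1.** *Suppose that $G\le(\pi^2N+o(1))\Lambda$, and that the initial vorticity converges to $N$ oriented planes through the origin with unit bivectors $\xi_k$. For arbitrary times $t_\varepsilon$, the vorticity of $\psi(t_\varepsilon)$ has subsequential limits, and each limit $T$ satisfies*

$$\pi\sum_k\omega_0(\xi_k)\le|T|\le\pi N.\tag{8}$$

*If the initial planes are aligned, then $T$ consists of $N$ aligned planes, counted with multiplicity, and the sum of their labels keeps its initial value.*

*Proof.* Applying (F1) to $u(r_+\mathbf x,t_\varepsilon)$ on $B$ gives the limit $T$ and the upper bound. For any constant 2-form $\varpi$, Stokes' theorem gives

$$\int_B(1-r^2)\,\mathrm dj\wedge\varpi=\int_B\mathrm d(r^2)\wedge j\wedge\varpi .$$

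By Eq. (7), the right side equals a conserved component of the angular momentum up to $o(1)$. The form $(1-r^2)\varpi$ vanishes on $\partial B$, so (F1) lets us pass to the limit at both $t_\varepsilon$ and $0$:

$$\int_T(1-r^2)\varpi=\frac\pi2\sum_k\varpi(\xi_k).\tag{9}$$

Let $\lambda=\frac12(x\,\mathrm dy-y\,\mathrm dx+z\,\mathrm dw-w\,\mathrm dz)$, so that $\mathrm d\lambda=\omega_0$, and define

$$\beta=2(1-r^2)\omega_0-\mathrm d[(1-r^2)\lambda].$$

The exact term integrates to zero over $T$, because $T$ has finite area and no boundary in $B$, and $(1-r^2)\lambda$ vanishes on $\partial B$. Hence $\int_T\beta=\pi\sum_k\omega_0(\xi_k)$.

In an orthonormal frame $e_1=\zeta/r$, $e_2=ie_1$, $e_3$, $e_4=ie_3$, we find

$$\beta=e^1\wedge e^2+(1-r^2)\,e^3\wedge e^4 .\tag{10}$$

A unit simple bivector obeys Wirtinger's inequality $|\xi_{12}|+|\xi_{34}|\le1$. Therefore $\beta(\xi)\le1-r^2|\xi_{34}|$, which proves Eq. (8). For $0<r<1$, equality $\beta(\xi)=1$ requires $\xi=e_1\wedge e_2$.

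For aligned planes $\omega_0(\xi_k)=1$, so $T$ is almost everywhere tangent to the planes $P_{\mathbf a}$, with their orientation. Choose local coordinates along and across these planes. The absence of a boundary says that the measure defining $T$ is invariant under translation along them. Thus $T=\int P_{\mathbf a}\,\mathrm d\nu(\mathbf a)$ for a positive measure $\nu$ of mass $N$.

The density of $T$ on $P_{\mathbf a}$ is $\nu(\{\mathbf a\})$, and it is a positive integer almost everywhere. So $\nu$ is a sum of $N$ unit masses. Finally, the bivector of $P_{\mathbf a}$ is an injective affine function of $\mathbf a$, and Eq. (9) fixes $\sum_k\mathbf a_k$. ∎

The form $\beta$ is a calibration in the sense of Ref. [21]. Comparing a vortex's size with a flux in this way is familiar from the isoflux problem in superconductivity [22].

For a pair, $|\mathbf a_1+\mathbf a_2|=2\sin\theta$, so the angle is preserved for all time. The theorem allows arbitrary perturbations that keep the limiting vorticity and add an energy $o(R^2\ln R)$ in the original units. A perturbation may open an avoided crossing [6], but this can never grow to a finite fraction of $R$.

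We next determine how the planes move. Consider the classical equations for point vortices on a sphere,

$$\dot{\mathbf b}_k=4\sum_{l\ne k}\frac{\mathbf b_l\times\mathbf b_k}{1-\mathbf b_k\cdot\mathbf b_l}.\tag{11}$$

They conserve

$$W(\mathbf b)=-\pi\sum_{k\ne l}\ln|\mathbf b_k-\mathbf b_l|+\pi N^2(\ln2-\tfrac12),\tag{12}$$

where the sum is over ordered pairs. Their solutions therefore exist for all time.

**Theorem 2.** *Let $\psi(0)$ have the symmetry (6), and let its vorticity converge to $N$ distinct aligned planes with labels $\mathbf b(0)$. Suppose its energy exceeds that of the corresponding product state by at most $\pi\mathcal D_0+o(1)$, where $\mathcal D_0\ge0$.*

*(a) For arbitrary times $t_\varepsilon$, every limit of the vorticity consists of $N$ distinct aligned planes, with labels satisfying $W(\mathbf a)\le W(\mathbf b(0))+\mathcal D_0$.*

*(b) For each $t_*>0$ there is a constant $C$ with the following property. If $\mathcal D_0\le1/C$ and $t_\varepsilon\to t\in[-t_*,t_*]$, then $|\mathbf a_k-\mathbf b_k(t)|\le C\mathcal D_0$ after relabelling.*

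*In particular, the planes of an aligned product state obey Eq. (11) as $R\to\infty$.*

The proof occupies Appendices B–D. It uses the energy and momentum-balance method of Ref. [9]. The new difficulty is that the flow induced at radius $r$ would turn the planes at a rate proportional to $r^{-2}$, which diverges at the crossing. Appendix C shows that surface tension locks all radii together, with an error linear in the excess energy.

For $N=2$, Eq. (11) rotates both labels about $\mathbf a_1+\mathbf a_2$ at the rate $4\sin\theta/\cos^2\theta$. This is a double rotation of $\mathbb R^4$ at half that rate, in the $x$–$w$ and $z$–$y$ planes. In the original units,

$$\Omega=\frac{2}{R^2}\frac{\tan\theta}{\cos\theta},\tag{13}$$

which is the frequency estimated in Ref. [7]. Here the rigid rotation is a conclusion of the proof. By Theorem 1 the angle, and hence $W$, never changes. Theorem 2 can therefore be restarted at any time, and Eq. (13) holds in arbitrarily late time windows.

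For larger $N$, part (a) with $\mathcal D_0=0$ shows that the set of minimisers of $W$ persists for all time. These minimisers are 4D analogues of vortex lattices. For $N=4$, $6$ and $12$, their labels form a regular tetrahedron, octahedron and icosahedron [23].

### B. Planar-aligning and General Vortices

For the pair (5), $\omega_0(\xi_k)=\cos\frac{\theta_1-\theta_2}{2}$. Theorem 1 therefore bounds the vortex area at all times, through any number of reconnections:

$$\frac{|T|}{2\pi}\ge\cos\frac{\theta_1-\theta_2}{2}.\tag{14}$$

At finite $R$ we can also describe the first reconnection. Let $\delta(t)$ be the distance from the origin to the vortex.

**Theorem 3.** *Fix $R$, and let $\psi(0)$ be the product state of the pair (5).*

*(a) For all $t$, $\psi(x,y,z,w,-t)=\bar\psi(x,-y,z,-w,t)$.*

*(b) If $\theta_1=\theta_2$, then $\delta(t)=0$ for all $t$.*

*(c) If $\theta_1\neq\theta_2$, then for small $t\ne0$ the vortex near the origin is a smooth annulus, and $\delta^2=K|t|+O(t^2)$. With $k_j=\sec^2\theta_j$,*

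$$K=|\sin\theta_1-\sin\theta_2|\min_{0\le s\le1}\Big[\sqrt{4k_1k_2+(k_1-k_2)^2s^2}-s\,|k_1\sin\theta_1+k_2\sin\theta_2|\Big].\tag{15}$$

For part (a), both sides solve Eq. (2), and they agree at $t=0$. Part (b) follows by setting $\zeta=0$ in Eq. (6). Part (c) is proved in Appendix A; it confirms the linearised prediction of Ref. [6] for the nonlinear equation.

Since $\kappa=2\pi$, the prefactors in Eq. (1) are $\mathcal A^+=\mathcal A^-=\sqrt{K/2\pi}$. For planar-aligning vortices the bracket in Eq. (15) decreases on $[0,1]$, so

$$K=\frac{\sin\theta\,(2+\sin\theta)}{1+\sin\theta}.$$

By Eq. (14), at most a fraction $1-\cos(\theta/2)$ of the area is ever lost.

### C. Anti-aligning Vortices

For $\theta_1=-\theta_2=\theta$, Eq. (15) gives $K=4\sin\theta/\cos^2\theta$. The fraction of area lost is at most $1-\cos\theta$.

This case has an additional symmetry. In terms of $\zeta'=(\zeta_1,\bar\zeta_2)$, the form $\ell_1$ is complex-linear and $\ell_2$ is antilinear. Hence $\psi$ is invariant under $\zeta'\to e^{i\alpha}\zeta'$ at all times. It then depends only on the Kustaanheimo–Stiefel vector [24] $\mathbf Z=r^2\mathbf n(\zeta')\in\mathbb R^3$, and obeys

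$$i\partial_t\psi=-2|\mathbf Z|\nabla_{\mathbf Z}^2\psi+\varepsilon^{-2}(V+|\psi|^2-1)\psi .$$

The two planes become two rays, joined at $\mathbf Z=0$ into a single vortex line. For small $t\neq0$, the annulus of Theorem 3 also projects to a single arc, at distance $K|t|+O(t^2)$ from $\mathbf Z=0$.

The anti-aligning reconnection is thus the image of *one 3D line passing through a point at finite speed, with no change in its topology*. The exponent $1/2$ comes from $|\mathbf Z|=r^2$. A planar-aligning pair has two different principal angles, so it has no continuous symmetry and no such reduction.

Ref. [7] asked for a state that evolves towards the reconnection. By Theorem 3(a), $\bar\psi(x,-y,z,-w,t_0)$ is such a state for every $t_0>0$. It reaches the crossing after a time $t_0$ and then retraces its approach in mirror image. In particular, the incompressible energy is an even function of the time from the crossing. This holds at every tilt angle, so time reversal alone does not distinguish the two reconnecting regimes.

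## IV. Discussion and Conclusions

We have shown that aligned vortex planes minimise area at fixed angular momentum, and that they consequently survive for all time in a large condensate. With the symmetry of the product state, their motion is that of point vortices on a sphere. Lifts of spherical point-vortex dynamics through the Hopf map have been used for numerical integration [25]; here the lifted objects are the physical vortices. All other transverse pairs reconnect immediately, with the prefactor (15).

The results have limits. Theorems 1 and 2 give no rate of convergence in $R$, and Theorem 2 requires the symmetry (6). Theorem 3(c) concerns short times. We have not proved that the incompressible energy stays constant in the anti-aligning case, as the simulations of Ref. [7] suggest. The reduction to a single line offers a possible explanation, and a 3D setting in which to test it.

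## Appendix A: Opening of the hole

The solution is smooth and even in $\mathbf x$. Initially $\psi=c_0\ell_1\ell_2+O(r^4)$ with $c_0>0$. Set $b=\sin\theta_1-\sin\theta_2$. Since $\nabla^2(\ell_1\ell_2)=2b$, Eq. (2) gives $\partial_t\psi(0,0)=ic_0b$. Taylor's theorem then gives

$$\psi/c_0=\ell_1\ell_2+ibt+\mathcal R,\qquad \mathcal R=O(t^2+r^4),\quad\nabla\mathcal R=O(|t|r+r^3).$$

Use $\ell=(\ell_1,\ell_2)$ as coordinates on a small ball $|\ell|\le\rho$, and take $0<|t|\ll\rho^2$. Replace $\mathcal R$ by $\tau\mathcal R$, with $0\le\tau\le1$. Every zero has $|\ell|^2\ge c|t|$.

The differential of $\ell_1\ell_2$ has both singular values equal to $|\ell|$, which dominates $\nabla\mathcal R$. On $|\ell|=\rho$ the zeros lie near the two axes, where the differential restricted to that sphere also has singular values comparable to $\rho$. The zero sets for different $\tau$ are therefore smooth and isotopic. For $\tau=0$ the zero set is the annulus $\ell_1\ell_2=-ibt$.

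After rescaling $\mathbf x$ by $|t|^{1/2}$, the remainder is $O(|t|)$ in $C^1$ on bounded sets. Hence $\delta^2$ equals the minimum of $r^2$ on $\ell_1\ell_2=-ibt$, up to $O(t^2)$.

To find this minimum, put $\ell_1=\rho_1e^{i\phi}$ and $\ell_2=\pm i\rho_2e^{-i\phi}$, with $\rho_1\rho_2=|bt|$. Inverting Eq. (5) gives

$$r^2=\rho_1^2(k_1\cos^2\phi+k_2\sin^2\phi)+\rho_2^2(k_1\sin^2\phi+k_2\cos^2\phi)\mp|bt|(k_1\sin\theta_1+k_2\sin\theta_2)\sin2\phi .$$

Minimising over $\rho_1/\rho_2$, and then over $\phi$ with $s=|\sin2\phi|$, gives Eq. (15). ∎

## Appendix B: Vortices on a single sphere

Under the symmetry (6), the restriction $u_r$ of $u$ to radius $r$ is a section of the line bundle of degree $N$ over $S^2$. Its covariant derivative satisfies $[D_1,D_2]=-iN/2$, and

$$\mathrm d^4x=\tfrac\pi2r^3\,\mathrm dr\,\mathrm dA,\qquad|\nabla u|^2=|\partial_ru|^2+r^{-2}\big(4|Du|^2+N^2|u|^2\big).\tag{B1}$$

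From now on, integrals without a stated measure are over $S^2$, and $\nabla^\perp=\mathbf n\times\nabla$. For a section $v$, define

$$j(v)=\mathrm{Im}(\bar vDv),\qquad q(v)=\operatorname{curl}j(v)+\tfrac N2,$$

$$e_h(v)=\int\tfrac12|Dv|^2+\frac{(1-|v|^2)^2}{4h^2},\qquad X_h(v)=e_h(v)-\pi N\ln\tfrac1h-N\gamma .$$

For distinct labels $\mathbf a$, put

$$\nu_{\mathbf a}=2\pi\sum_k\delta_{\mathbf a_k},\qquad\Phi=\sum_k\ln|\mathbf n-\mathbf a_k|,\qquad j_{\mathbf a}=\nabla^\perp\Phi .$$

Then $\nabla^2\Phi=\nu_{\mathbf a}-N/2$. Let $\Omega_\sigma$ be the complement of disjoint discs of radius $\sigma$ about the $\mathbf a_k$, and set

$$Q_\sigma(v)=\tfrac12\int_{\Omega_\sigma}|Dv-ij_{\mathbf a}v|^2 .$$

The norm dual to Lipschitz functions is denoted by $\|\cdot\|_*$.

The next lemma adapts standard planar estimates. The analogous estimates for tangent bundles are in Ref. [26].

**Lemma 1.** *The following hold as $h\to0$.*

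*(a) $\|q(v)\|_*\le C(1+e_h/\ln\frac1h)$. If $e_h=O(\ln\frac1h)$, then $q(v)$ is precompact in this norm.*

*(b) $X_h\ge-C$. If $X_h$ is bounded above, then every limit of $q(v)$ is some $\nu_{\mathbf a}$ with distinct labels, and along the corresponding subsequence $\liminf(X_h-Q_\sigma)\ge W(\mathbf a)$.*

*(c) Fix $\mathbf a$, $\sigma$, $C_1$, and smooth functions $\chi_k$ supported inside the respective discs. If $e_h\le C_1\ln\frac1h$ and $\int\chi_kq(v)\ge\pi$ for all $k$, then $Q_\sigma\le2X_h+C$.*

*Proof.* Take a stereographic disc $U$ of radius $s$, isometric at its centre. In the radial gauge, $D=\nabla-iA$ with $A=\nabla^\perp\Theta$, where $\Theta=O(s^2)$ vanishes on $\partial U$. In these coordinates,

$$q\,\mathrm dA=2Jv+\mathrm d[(1-|v|^2)A],\qquad\int_U|Dv|^2=\int_U|\nabla v|^2+|A|^2|v|^2+4\Theta Jv .\tag{B2}$$

We have $\|1-|v|^2\|_2\le2h\sqrt{e_h}$ and $\mathrm{GL}_h\le C(1+e_h)$. Part (a) follows from (F1), (F2) and a partition of unity. Each limit is a finite sum $2\pi\sum m_i\delta_{\mathbf p_i}$, with integers $m_i$ summing to $N$.

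On a small disc $U$ about $\mathbf p_i$, the conformal factor is $1+O(s^2)$. Equation (B2) and (F3) give

$$\liminf\big[e_h(v;U)-\pi|m_i|\ln(s/h)\big]\ \ge\ \begin{cases}\gamma-Cs^2,&|m_i|=1,\\ +\infty,&|m_i|\ge2.\end{cases}\tag{B3}$$

If $X_h$ is bounded above, this forces $\sum|m_i|\le N$, and then $m_i=1$ for every $i$.

Now let $\Phi_s=\max(\Phi,\ln s)$, with $s$ small. Then

$$\tfrac12\int_{\Phi>\ln s}|Dv|^2\ge Q_\sigma+\int\nabla^\perp\Phi_s\cdot j(v)-\tfrac12\int|\nabla\Phi_s|^2|v|^2 .$$

The middle term equals $-\int\Phi_s(q-N/2)$, which converges to $\int|\nabla\Phi_s|^2$. Using $\int\ln|\mathbf n-\mathbf a_k|=4\pi(\ln2-\frac12)$, the last two terms together converge to

$$\tfrac12\int|\nabla\Phi_s|^2=-\pi N\ln s+\pi N^2(\ln2-\tfrac12)+o_s(1).$$

The set $\{\Phi\le\ln s\}$ contains discs about the $\mathbf a_k$ of radii $(1-O(s))\,s/\prod_{l\ne k}|\mathbf a_k-\mathbf a_l|$. Adding Eq. (B3) for these discs and letting $s\to0$ proves the inequality in (b). Since $W$ is bounded below, no sequence can have $X_h\to-\infty$.

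Under the hypotheses of (c), every limit has a vortex inside each of the $N$ discs. By Eq. (B3), the energy in the discs minus $\pi N\ln\frac1h$ cannot tend to $-\infty$ along any sequence. So the energy in $\Omega_\sigma$ is at most $X_h+C$. As $j_{\mathbf a}$ is bounded there, (c) follows. ∎

## Appendix C: Rigidity of the vortex planes

Let $\mathrm d\mu=\eta^2r\,\mathrm dr$. Equations (3) and (B1) give

$$\frac G{2\pi}=\int\mathrm d\mu\int\Big[\tfrac12|Du|^2+\frac{r^2\eta^2}{8\varepsilon^2}(1-|u|^2)^2+\frac{N^2}8|u|^2+\frac{r^2}8|\partial_ru|^2\Big].\tag{C1}$$

Set $I=[\sqrt\varepsilon,r_+]$, $h(r)=\sqrt2\varepsilon/r$ and $X(r)=X_{h(r)}(u_r)$. On $I$ we have $\Lambda/3\le\ln\frac1h\le\Lambda$. Define the conserved quantity $\mathcal W$ by

$$\frac G{2\pi}=\int_0^1\Big[\pi N\ln\frac1{h(r)}+N\gamma+\frac{\pi N^2}2\Big]r\,\mathrm dr+\frac{\mathcal W}2 .$$

Let $\mathcal P\ge0$ be the part of Eq. (C1) consisting of the last term on $I$ and all terms outside $I$.

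If $G\le C\Lambda$, then $\int_I\|1-|u_r|^2\|_2\,r\,\mathrm dr\le C\varepsilon\Lambda$. Since $1-\eta$ is exponentially small on $I$,

$$\tfrac12\mathcal W=\int_IX\,r\,\mathrm dr+\mathcal P+o(1).\tag{C2}$$

**The product state has $\mathcal W\to W(\mathbf a)$.** On each sphere, $j(u)=|u|^2j_{\mathbf a}$ and $|u|=\prod_kF_0(|\mathbf n-\mathbf a_k|/h)$. Here $F_0$ is the radial vortex profile for $\mathrm{GL}_1$, with $1-F_0(\rho)=O(\rho^{-2})$ and $F_0'(\rho)=O(\rho^{-3})$.

A disc of radius $s$ about $\mathbf a_k$ has energy $\pi\ln(s/h)+\gamma+O(s)+o(1)$. Outside these discs, the energy density tends to $\frac12|j_{\mathbf a}|^2$. The computation in Lemma 1(b) thus gives $X\to W(\mathbf a)$, uniformly on $I$.

The radial term is $O(h^2)$ on $I$. Outside $I$, the inner integral in Eq. (C1) is $O(\Lambda+\ln(1+r))$. Equation (7), applied to $\eta$, then gives $\mathcal P\to0$, and the claim follows from Eq. (C2).

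Now let $\mathcal W$ be bounded above. Call $r\in I$ *regular* if $X(r)\le\Lambda$. For a fixed constant $W_0$, put

$$\mathcal Y=\int_I(X-W_0)_+\,r\,\mathrm dr+\mathcal P .$$

This is bounded, by Eq. (C2) and Lemma 1(b).

**Lemma 2.** *For smooth $f$, fixed $\vartheta\in(0,1]$ and regular radii $r_1<r_2$,*

$$\Big|\int f\,[q(u_{r_1})-q(u_{r_2})]\Big|\le C_f\Big(\vartheta+\frac{\mathcal Y}{\vartheta r_1^2\Lambda}\Big)+o(1),$$

*uniformly in the radii.*

*Proof.* We use an anisotropic rescaling, in the spirit of the product estimate of Ref. [27]. We may assume that $f$ is supported in one chart. Put $\tau=\vartheta r_1/r$ and $v(\cdot,\tau)=u_r$ for $r_1\le r\le r_2$. Extend $v$, independently of $\tau$, over a further interval of length $\vartheta$ at each end.

Since $h(r_1)\ge h(r)$, each slice has $e_{h(r_1)}\le C\Lambda+(X-W_0)_+$. We also have

$$|\mathrm d\tau|=\frac{\vartheta r_1}{r^2}\mathrm dr\le\frac{\vartheta}{r_1^2}\,r\,\mathrm dr,\qquad|\partial_\tau v|^2|\mathrm d\tau|\le\frac{r^3|\partial_ru|^2}{\vartheta r_1^2}\,\mathrm dr .$$

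The three-dimensional energy of $v$ therefore satisfies

$$\mathrm{GL}_{h(r_1)}(v)\le C\Big(\vartheta\Lambda+\frac{\mathcal Y}{\vartheta r_1^2}\Big).$$

Apply (F2) with $\varphi=\chi(\tau)\,\mathrm df$, where $\chi=1$ on the original interval and is cut off in the extensions, with $|\chi'|\le2/\vartheta$. In the extensions, $Jv\wedge\mathrm df=0$. By Stokes' theorem, $\int Jv\wedge\varphi$ is the difference of $\int fJv$ between the two radii, up to sign. Equation (B2) converts this into the stated bound, with a further error $O(h(r_1)\sqrt\Lambda)$. ∎

**Lemma 3.** *Along a subsequence there are distinct labels $\mathbf a$ such that $\mathcal D:=\lim\mathcal W-W(\mathbf a)\ge0$ and*

$$\int_I\|q(u_r)-\nu_{\mathbf a}\|_*\,r\,\mathrm dr\to0,\tag{C3}$$

$$\limsup\Big[\mathcal P+\int_IQ_\sigma(u_r)\,r\,\mathrm dr\Big]\le C_\sigma\mathcal D .\tag{C4}$$

*The constant $C_\sigma$ depends only on $N$ and $\sigma$.*

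*Proof.* Pass to a subsequence on which $\mathcal W$ converges. Choose $r_\varepsilon\in[\frac12,\frac34]$ with $X(r_\varepsilon)\le C$. By Lemma 1, a further subsequence has $q(u_{r_\varepsilon})\to\nu_{\mathbf a}$.

Fix $r\in(0,1)$. Along any subsequence on which $r$ is regular, Lemma 2 with $\vartheta$ arbitrarily small and Lemma 1(a) give $q(u_r)\to\nu_{\mathbf a}$. Hence $\liminf X(r)\ge W(\mathbf a)$.

Take $W_0=W(\mathbf a)$. Dominated convergence gives $\int_I(X-W_0)_-\,r\,\mathrm dr\to0$. Equation (C2) then gives $\mathcal Y\to\mathcal D/2$, so $\mathcal D\ge0$.

The regular radii contribute $o(1)$ to Eq. (C3), again by dominated convergence. On the other radii the integrand is at most $CX/\Lambda$, so they contribute $O(1/\Lambda)$.

For Eq. (C4), choose the $\chi_k$ of Lemma 1(c) with $\chi_k(\mathbf a_k)=1$. Let $C_\chi\ge1$ bound their constants in Lemma 2. Fix $\vartheta=1/C_\chi$ and any $\iota>0$, and define $r_0$ by

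$$r_0^2\Lambda=C_\chi^2(\mathcal D+\iota).$$

Let $\mathcal G$ be the set of regular radii $r\ge r_0$. Comparing with $r_\varepsilon$ in Lemma 2 shows that $\int\chi_kq(u_r)\ge2\pi-2-o(1)\ge\pi$ throughout $\mathcal G$.

By Lemma 1(c), $X-W_0-Q_\sigma/4\ge X/2-C\ge-C$ on $\mathcal G$. For each fixed $r$, the lower limit of $1_{\mathcal G}(X-W_0-Q_\sigma/4)$ is nonnegative. This follows from Lemma 1(b) when $X(r)$ stays bounded, and from the last inequality when $X(r)\to\infty$. Fatou's lemma now gives

$$\limsup\int_{\mathcal G}Q_\sigma\,r\,\mathrm dr\le2\mathcal D .$$

On $I\setminus\mathcal G$ we use $Q_\sigma\le C_\sigma[\Lambda+(X-W_0)_+]$, together with

$$\Lambda\int_{I\setminus\mathcal G}r\,\mathrm dr\le\tfrac12r_0^2\Lambda+2\mathcal Y .$$

These radii contribute at most $C_\sigma(\mathcal D+\iota)$. Since $\mathcal P\le\mathcal Y$, letting $\iota\to0$ finishes the proof. ∎

These labels are the same as those in Theorem 1. Indeed, for $\varphi=2\chi(r)f(\mathbf n)\,r^{-2}\,\mathrm dr\wedge\lambda$ we have

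$$\frac1\pi\int_BJu\wedge\varphi=\int\chi\,\mathrm dr\int f\Big[q(u_r)+\frac N2(|u_r|^2-1)\Big],\qquad\int_{P_{\mathbf a}}\varphi=2\pi f(\mathbf a)\int\chi\,\mathrm dr .$$

Under the hypotheses of Theorem 2, $\limsup\mathcal W\le W(\mathbf b(0))+\mathcal D_0$. The inequality $\mathcal D\ge0$ therefore proves part (a).

## Appendix D: Equation of motion

**Balance laws.** For smooth functions $f,g$ of $(\mathbf n,t)$, let $Y_f=-\nabla^\perp f$, and let $S_f$ be the symmetric part of $\nabla Y_f$. Define

$$M_f=\frac2\pi\int r^3\mathrm dr\int\Big[Y_f\cdot j(\psi)-\frac N2f|\psi|^2\Big]+\frac N{2\pi}\int f,\qquad\Gamma_g=\frac2\pi\int r^3\mathrm dr\int g|\psi|^2 .$$

These satisfy

$$\dot M_f=M_{\partial_tf}+\frac8\pi\int\mathrm d\mu\int S_f:\mathrm{Re}(\overline{Du}\otimes Du),\tag{D1}$$

$$\dot\Gamma_g=\Gamma_{\partial_tg}+\frac8\pi\int\mathrm d\mu\int\nabla g\cdot j(u).\tag{D2}$$

Equation (D2) is the continuity equation. For Eq. (D1), note that $M_f$ is, up to constants, the expectation of the symmetric operator $-iY_f\cdot D-Nf/2$. By Eq. (2), its rate of change at fixed $f$ is $4/\pi^2$ times the first variation of $E$ in the direction

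$$\psi'=(Y_f\cdot D-iNf/2)\psi .$$

The commutator $[D_1,D_2]=-iN/2$ gives

$$D_k\psi'=(Y_f\cdot D-iNf/2)D_k\psi+(\nabla_kY_f^l)D_l\psi .$$

Since $\operatorname{div}Y_f=0$, every contribution to the variation integrates to zero except that of the last term. With Eq. (B1), this gives Eq. (D1).

We have $\int Y_f\cdot j(u)=\int f\,(q-N/2)$. Equations (7) and (C3) therefore show that

$$M_f\to\sum_kf(\mathbf a_k)\tag{D3}$$

along any sequence as in Lemma 3, uniformly over bounded sets of smooth $f$. The radii $r<\sqrt\varepsilon$ contribute only $O(\varepsilon\Lambda)$.

**Test functions.** Choose $\sigma$ so that the points $\mathbf b_k(t)$ stay at least $10\sigma$ apart. Let $\chi_k(\mathbf n,t)\in[0,1]$ be a smooth cutoff that equals $1$ within $2\sigma$ of $\mathbf b_k(t)$ and vanishes beyond $3\sigma$. We use the $4N$ functions $f=\chi_k$ and $f=\chi_kn_i$, and define the continuous error

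$$\mathcal E(t)=\sum_f\Big|M_f-\sum_kf(\mathbf b_k(t),t)\Big| .$$

By Eq. (D3), $\mathcal E(0)\to0$. Within $2\sigma$ of each $\mathbf b_l$, every $f$ is a time-independent affine function of $\mathbf n$. There $Y_f$ is a rotation, so $S_f=0$, and also $\partial_tf=0$.

**The limiting stress.** Let $\Phi$ now be the potential of $\mathbf b$. Away from the vortices,

$$\operatorname{div}(j_{\mathbf b}\otimes j_{\mathbf b})=\nabla\big(\tfrac12|j_{\mathbf b}|^2+\tfrac N2\Phi\big).$$

Consider a circle of radius $s$ about $\mathbf b_k$, with unit normal $\hat\rho$ and tangent $\hat\phi$. On it, $j_{\mathbf b}=\hat\phi/s+U_k+O(s)$, where

$$U_k=\sum_{l\ne k}\frac{\mathbf b_l\times\mathbf b_k}{2(1-\mathbf b_k\cdot\mathbf b_l)}=\frac{\dot{\mathbf b}_k}8 .$$

Integrate by parts outside these circles. The terms of order $s^{-2}$ drop out because $\operatorname{div}Y_f=0$. Each circle contributes

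$$-\frac1s\oint\big[(U_k\cdot\hat\rho)(Y_f\cdot\hat\phi)-(U_k\cdot\hat\phi)(Y_f\cdot\hat\rho)\big]+o_s(1).$$

Letting $s\to0$ gives

$$\int S_f:j_{\mathbf b}\otimes j_{\mathbf b}=2\pi\sum_kU_k\cdot\nabla f(\mathbf b_k).\tag{D4}$$

**The remainder.** The field $2S_fj_{\mathbf b}$ is smooth. We write it as $\nabla g+Y_p$, with $g$ and $p$ smooth in $(\mathbf n,t)$ and $\int g=0$. Put $\Xi=Du-ij_{\mathbf b}u$. Expanding the square, and using $2\int S_f:j_{\mathbf b}\otimes j_{\mathbf b}=\int p\,(\nu_{\mathbf b}-N/2)$, we obtain

$$\int S_f:\mathrm{Re}(\overline{Du}\otimes Du)=\int S_f:j_{\mathbf b}\otimes j_{\mathbf b}+\int\nabla g\cdot j(u)+\mathcal R(r),$$

where

$$\mathcal R(r)=\int S_f:\mathrm{Re}(\bar\Xi\otimes\Xi)+\int p\,[q(u_r)-\nu_{\mathbf b}]+\int(1-|u|^2)\,S_f:j_{\mathbf b}\otimes j_{\mathbf b}.$$

The total mass of $\mu$ tends to $\frac12$. Combining Eqs. (D1), (D2) and (D4) therefore gives

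$$\frac{\mathrm d}{\mathrm dt}\Big[M_f-\sum_kf(\mathbf b_k,t)-\Gamma_g\Big]=M_{\partial_tf}-\Gamma_{\partial_tg}+\frac8\pi\int\mathcal R\,\mathrm d\mu+o(1).\tag{D5}$$

By Eq. (7), $\Gamma_g$ and $\Gamma_{\partial_tg}$ tend to zero uniformly on $[-t_*,t_*]$.

**Closing the estimate.** We claim that there is a fixed $\mathcal E_0>0$ with the following property. At all times in $[-t_*,t_*]$ for which $\mathcal E\le\mathcal E_0$, the right side of Eq. (D5) is bounded in modulus by $C(\mathcal D_0+\mathcal E)+o(1)$, uniformly.

It suffices to check this along an arbitrary sequence of such times. Pass to a subsequence on which the times converge, $\mathcal E\to e$, and Lemma 3 applies. By Eq. (D3),

$$\sum_l\chi_k(\mathbf a_l)\ge1-e,\qquad\sum_l\chi_k(\mathbf a_l)(1-\mathbf a_l\cdot\mathbf b_k)\le Ce .$$

For small $\mathcal E_0$, each $\mathbf b_k$ thus has a label within distance $\sigma$. These labels are different, so they exhaust all $N$. After relabelling, the functions $\chi_kn_i$ give $|\mathbf a_k-\mathbf b_k|\le e$.

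It follows that $S_f$ is supported in $\Omega_\sigma$, that $|j_{\mathbf a}-j_{\mathbf b}|\le Ce$ on its support, and that $M_{\partial_tf}\to0$. Since $W(\mathbf b)$ is conserved,

$$\mathcal D\le\mathcal D_0+W(\mathbf b)-W(\mathbf a)\le\mathcal D_0+Ce .$$

On $I$, Eqs. (C3) and (C4) bound the upper limit of $\int|\mathcal R|\,\mathrm d\mu$ by $C(\mathcal D+e)$. Outside $I$ we have $|\mathcal R|\le C\int(1+|u|^2+|Du|^2)$, which contributes at most $C\mathcal P+o(1)$. By Eq. (C4), this proves the claim.

Integrating Eq. (D5) and applying Grönwall's inequality now gives

$$\mathcal E(t)\le(e^{C|t|}-1)\,\mathcal D_0+o(1)$$

for as long as $\mathcal E\le\mathcal E_0$. For small $\mathcal D_0$, continuity extends this bound to all of $[-t_*,t_*]$. Since $|\mathbf a_k-\mathbf b_k|\le e$, Theorem 2(b) follows. ∎
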